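\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{Exact Asymptotics of the Metastable Density\\ for the Contact Process on Power Law Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mountford, Valesin and Yao determined, up to multiplicative constants, the metastable density of the contact process with small infection rate $\lambda$ on the configuration model with power law degrees. We find the exact asymptotics of this density as $\lambda\to0$, for every degree exponent $a>2$. The constant is elementary except at the two exponents where the regime changes. At $a=5/2$ it solves an equation involving the busy period of an infinite-server queue. At $a=3$ it is given by a strong-disorder decimation procedure on a Poisson tree of hubs.
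\end{abstract}

\section{Introduction}

This paper concerns the fraction of vertices that remain infected when the contact process, with a small infection rate, runs on a large random graph with power law degrees. We first recall the model.

In the contact process with rate $\lambda>0$, each infected vertex recovers at rate $1$ and transmits the infection along each incident edge at rate $\lambda$. We write $\xi^A_t$ for the infected set at time $t$ when the initial infected set is $A$. Let $p$ be a probability measure on $\mathbb N$ such that, for some $a>2$,
\begin{equation}\label{eq:p}
p(\{0,1,2\})=0,\qquad 0<\liminf_{k\to\infty}k^ap(k)\le\limsup_{k\to\infty}k^ap(k)<\infty .
\end{equation}
The configuration model $G_n=(V_n,E_n)$ is obtained by giving $n$ vertices independent numbers of half-edges with law $p$, adding one half-edge if the total is odd, and pairing the half-edges uniformly at random. Put
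\[
\mu=\sum_k kp(k),\qquad q(k)=\frac{kp(k)}{\mu},\qquad \nu=\sum_k(k-1)q(k),\qquad \ell=\log\frac1\lambda .
\]
The local limit of $G_n$ is the Galton--Watson tree whose root $o$ has degree law $p$ and whose other vertices have degree law $q$. Let $\gamma_p(\lambda)$ be the probability, averaged over this tree, that the process started from $o$ survives for all time.

Chatterjee and Durrett \cite{CD} showed that the process on $G_n$ survives for a long time for every $\lambda>0$, and this time is exponential in $n$ \cite{MMVY}. Mountford, Valesin and Yao \cite{MVY} proved two results about the density. First, under \eqref{eq:p}, for every $\lambda>0$ and every sequence $t_n\to\infty$ with $\log t_n=o(n)$,
\begin{equation}\label{eq:MVY}
|\xi^{V_n}_{t_n}|/n\longrightarrow\gamma_p(\lambda)\quad\text{in probability as }n\to\infty .
\end{equation}
Second, for small $\lambda$, $\gamma_p(\lambda)$ lies between two positive multiples of
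\[
\rho_a(\lambda)=\lambda h^{2-a},\qquad\text{where}\qquad
h=h(\lambda)=\begin{cases}\lambda^{-1/(3-a)}&\text{if }2<a\le5/2,\\ \lambda^{-2}\ell&\text{if }5/2<a\le3,\\ \lambda^{-2}\ell^2&\text{if }a>3.\end{cases}
\]
Later work treated exponents $a\le2$ \cite{CS}, the order of the density on other scale-free graphs \cite{Can,LMSV,FHV}, and the relation between densities and local limits in general \cite{JLM}. To our knowledge, the bounds of \cite{MVY} on $\gamma_p(\lambda)$ have not been improved for any $a>2$. We show that the upper and lower constants can be made to match, and we identify them.

Two objects enter the answer. The first is the \emph{busy period} $B_x$ of the $M/M/\infty$ queue with arrival rate $x\ge0$. This is the hitting time of $0$ for the chain that starts at $1$ and jumps from $j$ to $j+1$ at rate $x$ and to $j-1$ at rate $j$. Thus $B_0$ is exponential with mean $1$, and for $x,u>0$ (see \cite{Tak})
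\[
1-\E e^{-uB_x}=\frac1x\bigg[\Big(\int_0^1y^{u-1}e^{-x(1-y)}\,dy\Big)^{-1}-u\bigg].
\]

The second is a \emph{decimation} procedure. A \emph{network} is a finite rooted graph with a weight $\kappa_v\ge0$ on each vertex and a length $L_e\ge0$ on each edge. Let all weights and lengths decrease at unit speed, subject to two rules.
\begin{itemize}
\item When the length of an edge reaches $0$, contract the edge. The new vertex receives the sum of the two current weights. It is the root if one of the endpoints was.
\item When the weight of a non-root vertex $v$ reaches $0$, delete $v$. Join any two of its neighbours $u,w$ by an edge whose length is the current value of $L_{uv}+L_{vw}$.
\end{itemize}
Among parallel edges only the shortest is kept, and simultaneous operations are performed one at a time. Let $W$ be the first time at which the weight of the root is $0$.

Given a measure $\Lambda$ on $(0,\infty)$, let $\mathcal P_x$ be the following random tree. The root has weight $x$, the weights of the children of a vertex of weight $y$ form a Poisson process with intensity $y\Lambda$, and all edges have length $1$. Define
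\[
\theta(x)=\P\big(\text{some finite subtree of $\mathcal P_x$ containing the root has }W>2\big).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:p} and $p(k)\sim c_pk^{-a}$. Then $\gamma_p(\lambda)\sim\Gamma_a\rho_a(\lambda)$ as $\lambda\to0$, where
\[
\Gamma_a=\begin{cases}
\mu\Big(\dfrac{\pi c_p}{\mu\sin(\pi(a-2))}\Big)^{1/(3-a)}&\text{if }2<a<5/2,\\[3mm]
\mu b&\text{if }a=5/2,\\[1mm]
\dfrac{c_p}{a-2}\,(2a-5)^{2-a}&\text{if }5/2<a<3,\\[3mm]
c_p\displaystyle\int_1^\infty\theta(x)\,x^{-2}\,dx&\text{if }a=3,\\[3mm]
\dfrac{c_p}{a-2}\Big(\dfrac{\log\nu}{2(a-3)}\Big)^{a-2}&\text{if }a>3.
\end{cases}
\]
Here $b$ is the unique positive solution of $b=\frac{c_p}{\mu}\int_0^\infty(1-\E e^{-bxB_x})x^{-3/2}dx$, and $\theta$ is defined with $\Lambda(dx)=\frac{c_p}{\mu}x^{-2}dx$. Consequently, for every $\eps>0$, every sufficiently small $\lambda$ and every $t_n\to\infty$ with $\log t_n=o(n)$,
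\[
\P\Big((\Gamma_a-\eps)\rho_a(\lambda)\le|\xi^{V_n}_{t_n}|/n\le(\Gamma_a+\eps)\rho_a(\lambda)\Big)\xrightarrow{\,n\to\infty\,}1 .
\]
\end{theorem}

We do not have closed forms for $\Gamma_{5/2}$ and $\Gamma_3$. We will see that $c_p/2<\Gamma_3<c_p$.

The assumption $p(k)\sim c_pk^{-a}$ only serves to single out one limit. Under \eqref{eq:p} alone we determine all limit points of $\gamma_p/\rho_a$. Let $\Lambda_\lambda(A)=h^{a-2}q(hA)$ for $A\subset(0,\infty)$. By \eqref{eq:p}, every sequence $\lambda\to0$ has a subsequence along which
\begin{equation}\label{eq:Lambda}
\Lambda_\lambda(x,\infty)\to\Lambda(x,\infty)\qquad\text{for all }x>0,
\end{equation}
where $\Lambda$ has a density lying between two positive multiples of $x^{1-a}$. For $a\le5/2$, let $\sigma=\lim\lambda^2h$, which is $0$ if $a<5/2$ and $1$ if $a=5/2$, and set
\[
\Phi(y)=\int_0^\infty\big(1-\E e^{-yxB_{\sigma x}}\big)\,\Lambda(dx).
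\]
Since $1\le\E B_x\le e^x$, the ratio $\Phi(y)/y$ is finite and decreases strictly from $\infty$ to $0$. So $\Phi$ has a unique positive fixed point. For $a>5/2$, set
\[
x_*=2a-5\ \text{ if }a<3,\qquad x_*=2\ \text{ if }a=3,\qquad x_*=\frac{2(a-3)}{\log\nu}\ \text{ if }a>3 .
\]

\begin{proposition}\label{prop:main}
Assume \eqref{eq:p}, and let $\lambda\to0$ along a sequence satisfying \eqref{eq:Lambda}. Then $\gamma_p(\lambda)/\rho_a(\lambda)\to\mu b$, where $b$ is the positive fixed point of $\Phi$ if $a\le5/2$, $b=\int\theta\,d\Lambda$ if $a=3$, and $b=\Lambda(x_*,\infty)$ otherwise.
\end{proposition}

In particular, for $a>5/2$ and $a\ne3$, hypothesis \eqref{eq:p} alone gives $\gamma_p(\lambda)\sim\mu\lambda\,q(x_*h,\infty)$. Theorem \ref{thm:main} follows from \eqref{eq:MVY} and Proposition \ref{prop:main} with $\Lambda(dx)=(c_p/\mu)x^{1-a}dx$. For $a<5/2$ one uses $\int_0^\infty x^{2-a}(1+x)^{-1}dx=\pi/\sin(\pi(a-2))$.

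Here are the ideas of the proof. As in \cite{MVY}, survival typically begins with the root infecting a neighbour whose degree is of order $h$. In this discussion we call such vertices hubs.

\medskip\noindent$\bullet$ \textbf{Case $2<a\le5/2$.} The infected hubs form a branching process. If $a<5/2$, each hub is infected for a single exponential period, and $b=\Phi(b)$ is the scaling limit of the mean-field equation of Pastor-Satorras and Vespignani \cite{PSV}. If $a=5/2$, a hub of degree $xh$ is reinfected by its neighbours at a rate of order one, and its total infected time becomes $B_x$. Limits of stars on this scale go back to Pemantle \cite{Pem}. A Poisson description of the reinfections is used by Fernley \cite{Fer} to find the local survival threshold of regular trees.

\medskip\noindent$\bullet$ \textbf{Case $5/2<a<3$.} A star with $d\gg\lambda^{-2}$ leaves stays infected for time $e^{(1+o(1))\lambda^2d}$, as shown by Huang and Durrett \cite{HD} (see \cite{Jo} for fixed $\lambda$). A hub of degree $xh$ thus lives for time about $\lambda^{-x}$. It has about $\lambda^{2a-6}$ neighbouring hubs, and it infects many of them when $x>2a-5$. For the upper bound we use a recursion for expected occupation times on trees, in the spirit of the recursions in \cite{BNNS}.

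\medskip\noindent$\bullet$ \textbf{Case $a>3$.} A hub of degree $xh$ lives long enough to send the infection a distance $x\ell$. The nearest other hub is at distance about $x_*\ell$.

\medskip\noindent$\bullet$ \textbf{Case $a=3$.} Now the hubs connected to a given hub form the tree $\mathcal P_x$, and they sustain one another. The infection escapes if it lasts longer than about $\lambda^{-2}$, because hubs at distance two are abundant. We prove that a finite tree of hubs stays infected for time $\lambda^{-W+o(1)}$. The decimation rules are, on a logarithmic scale, the strong-disorder renormalization rules introduced non-rigorously for the contact process by Hooyberghs, Igl\'oi and Vanderzande \cite{HIV}. The merging of hubs is also the idea behind cumulative merging percolation \cite{MS,CPS}.

\medskip
Section \ref{s:setup} fixes notation and states the result on decimation. Section \ref{s:star} contains survival estimates for stars, from which Section \ref{s:lower} derives the lower bounds. Section \ref{s:ext} contains extinction estimates for trees, from which Section \ref{s:upper} derives the upper bounds. The result on decimation is proved in the Appendix.

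\section{Setup and notation}\label{s:setup}

All limits are taken along the sequence in Proposition \ref{prop:main}, and ``w.h.p.'' means with probability tending to $1$. The positive constants $c,C$ do not depend on $\lambda$ and may change from line to line.

\subsection{Graphical construction}

We use the usual construction \cite{Lig}, with recovery marks of rate $1$ at the vertices and arrows of rate $\lambda$ on the oriented edges. The process is monotone and additive, and discarding arrows can only decrease it.

For a vertex $v$ of a rooted tree $T$, let $T_v$ be the subtree formed by $v$ and its descendants. We often use the fact that, for the process started at the root, the first infection of $v$ does not depend on $T_v$ or on the marks inside $T_v$. For example, the first vertex infected at depth $j$ stays infected for a fresh exponential time. By the conditional Borel--Cantelli lemma, the process therefore survives almost surely on the event that it reaches every depth. The converse is clear.

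\subsection{The law $q$ and the first transmission}

Let $D$ have law $q$. By \eqref{eq:p}, $q(k,\infty)\asymp k^{2-a}$, and $\E[D;D\le k]$ has order $k^{3-a}$, $\log k$ or $1$ according as $a<3$, $a=3$ or $a>3$.

We use three nested trees $\T^-\subset\T\subset\T^+$, in which each vertex $v$ carries an independent copy $D_v$ of $D$, called its degree. In $\T^-$ each $v$ has $D_v-1$ children, and in $\T^+$ it has $D_v$ children. In $\T$ the root has $D_o$ children and every other $v$ has $D_v-1$. Let $\beta^-\le\beta\le\beta^+$ be the averaged survival probabilities from the root. Let $s^-_k,s_k,s^+_k$ be the same probabilities given $D_o=k$. They are nondecreasing in $k$.

\begin{lemma}\label{lem:first}
$(1-o(1))\mu\lambda\beta^-\le\gamma_p(\lambda)\le\mu\lambda\beta$.
\end{lemma}
\begin{proof}
A root of degree $k$ transmits before recovering with probability $k\lambda/(1+k\lambda)$, and the subtree of the recipient is a copy of $\T^-$. This gives the lower bound.

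Conversely, survival requires an arrow from $o$, before its first recovery, such that the process started from the tip of this arrow survives. Hence $\gamma_p\le\lambda\E\sum_{v\sim o}s(v)$, where $s(v)$ is the survival probability from $v$ in the whole tree, given the tree. Summing over the neighbours size-biases the degree of $o$, and the size-biased tree seen from $v$ is a copy of $\T$. So the expectation equals $\mu\beta$.
\end{proof}

It therefore suffices to prove
\begin{equation}\label{eq:goal}
\liminf h^{a-2}\beta^-\ge b\qquad\text{and}\qquad\limsup h^{a-2}\beta\le b .
\end{equation}

\subsection{Decimation}\label{ss:dec}

The weight $\kappa_o$ of the root has no influence on the contractions and deletions. If we run the procedure with $\kappa_o=\infty$, they occur at finitely many times $t_j$ and add amounts $c_j\ge0$ to the root. Then $W$ is the first zero of $t\mapsto\kappa_o-t+\sum_{t_j<t}c_j$. It follows that $W$ is left-continuous in $\kappa_o$, and that raising $\kappa_o$ by $\eta$ raises $W$ by at least $\eta$. Call the network \emph{generic} if $W\notin\{t_j\}$. This holds for all but finitely many values of $\kappa_o$.

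For $x<x'$ we can obtain $\mathcal P_{x'}$ from $\mathcal P_x$ by raising the weight of the root and adding subtrees. So $\theta$ is nondecreasing. An edge created by a deletion is at least as long as both edges it replaces, so no edge of a subtree of $\mathcal P_x$ is contracted before time $1$. Hence $\theta=0$ on $(0,1]$. Clearly $\theta=1$ on $(2,\infty)$.

For $1<x<2$ we have $0<\theta(x)<1$. Indeed, one child of weight larger than $2$ gives $W>2$. If instead all children of the root have weight below $\eta=1-x/2$, they are deleted before time $\eta$. The edges that replace them last beyond time $2-\eta>x$, so $W=x$ for every subtree. This gives $c_p/2<\Gamma_3<c_p$.

Fix a network $\cN$. For a vertex set $S$ and $w\notin S$, let $L(S,w)$ be the length of the shortest edge from $S$ to $w$, and $\bar L(S,w)$ that of the shortest path. We use the conventions $\min\varnothing=\infty$ and $\lambda^\infty=0$. Consider a family, indexed by $\lambda$, of adapted processes $(S_k)_{k\ge0}$ whose values are vertex sets, and let $\tau=\min\{k:S_k=\varnothing\}$. In the following conditions, probabilities are conditional on any past with $S_k=S\neq\varnothing$. The bounds are required for all $u\in S$, $U\subset S$ and $w\notin S$, with uniform $o(1)$ terms:
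\begin{align}
&\P(w\in S_{k+1})\le\lambda^{\bar L(S,w)-o(1)},&&\P(S_{k+1}\subset S\setminus\{u\})\ge\lambda^{\kappa_u+o(1)};\tag{U}\\
&\P(S_{k+1}\supset S\cup\{w\})\ge\lambda^{L(S,w)+o(1)},&&\P(S_{k+1}\cap U=\varnothing)\le\lambda^{\sum_{u\in U}\kappa_u-o(1)}.\tag{L}
\end{align}
Condition (U) remains true if a weight is raised, and (L) if a weight is lowered.

\begin{proposition}\label{prop:dec}
Let $\cN$ be generic and $t>0$. If {\rm(U)} holds, $S_0=\{o\}$ and $t>W$, then $\tau\le\lambda^{-t}$ w.h.p. If {\rm(L)} holds, $o\in S_0$ and $t<W$, then $\tau\ge\lambda^{-t}$ w.h.p.
\end{proposition}

\section{Survival estimates on star graphs}\label{s:star}

Consider a star with $d$ leaves. Let $X$ be the total time for which its centre is infected, when initially only the centre is infected. Given $\eps>0$, call the star \emph{full} if at least $(1-\eps)\lambda d$ leaves are infected, and \emph{low} if at most $1/\lambda$ are. The next lemma is a variant of the supermartingale estimate in \cite{HD}.

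\begin{lemma}\label{lem:star}
Let $0<\eps<1/4$, $\lambda\le\eps/4$ and $x=\lambda^2d\ge4/\eps^2$. Put $\omega=e^{-(1-4\eps)x}$.
\begin{enumerate}
\item[(i)] Starting from the centre, $\P(X\le t)\le\eps+t\omega$, and the star becomes full with probability at least $1-\eps$.
\item[(ii)] A full star becomes low by time $t$ with probability at most $(e/\eps)(1+t)\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i\in\{0,1\}$ be the state of the centre and $j$ the number of infected leaves. Put $\lambda'=(1-\eps)\lambda$, $j^*=\lceil\lambda'd\rceil$ and
\[
F(i,j)=\eps^i(1+\lambda')^{-\min(j,j^*)} .
\]
Let $\Omega$ be the generator. If $i=0$, then $\Omega F/F\le j\lambda'+\lambda j(\eps-1)=0$. If $i=1$ and $j<j^*$, then
\[
\frac{\Omega F}F=\frac1\eps-1+j\lambda'-\frac{\lambda\lambda'(d-j)}{1+\lambda'}
\le\frac1\eps+\lambda\lambda'd\Big(1-\eps-\frac{1-\lambda}{1+\lambda}\Big)\le\frac1\eps-\frac{\eps x}4\le0 .
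\]
If $i=1$ and $j\ge j^*$, then $\Omega F\le(2+x)(1+\lambda')^{-j^*}\le(2+x)e^{-(1-3\eps)x}\le\omega$.

Thus $F$, minus $\omega$ times the time spent so far in states with $i=1$ and $j\ge j^*$, is a supermartingale. We have $F(1,0)=\eps$ and $F(0,0)=1$. Also $F\le\omega$ on full states and $F\ge\eps/e$ on low states. All the assertions follow by optional stopping.
\end{proof}

From now on, Lemma \ref{lem:star} is always applied with $\eps=\ell^{-1/4}$, to stars with $\lambda^2d\ge c\ell$.

\begin{lemma}\label{lem:busy}
If $\lambda^2d\to x\in[0,\infty)$, then $\liminf\P(X>t)\ge\P(B_x>t)$ for all $t$.
\end{lemma}
\begin{proof}
The case $x=0$ is trivial. For $x>0$, keep only the first transmission from the centre to each leaf, and the first arrow back. Such a transmission is followed by an arrow back before the leaf recovers with probability $\lambda/(1+\lambda)$. In that case the delay is exponential with rate $1+\lambda$. By the time the centre has been infected for total time $t$, w.h.p.\ only $o(d)$ leaves have been used.

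In the limit, then, the infected centre creates pending reinfections at rate $x$, and each takes effect at rate $1$. Let $j$ be their number, and stop the clock while the centre is healthy. A recovery of the centre is then followed at once by a reinfection if $j\ge1$, and ends the process if $j=0$. So $j+1$ increases at rate $x$ and decreases at rate $j+1$. This is the chain defining $B_x$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $v_0,\dots,v_r$ be a path, $\lambda\le1$, and let $I\subset[0,\infty)$ have Lebesgue measure $|I|$. If $v_0$ is infected at all times in $I$, the probability that the infection never travels along the path to $v_r$ is at most $\exp(-|I|(\lambda/15)^r/r)$. Only the marks on the edges and interior vertices of the path are used.
\end{lemma}
\begin{proof}
For an integer $j\ge0$, require an arrow $v_0\to v_1$ in $I\cap[j,j+1)$. For $1\le i<r$, require an arrow $v_i\to v_{i+1}$ in $[j+i,j+i+1)$ and no recovery at $v_i$ in $[j+i-1,j+i+1)$. This event has probability at least $|I\cap[j,j+1)|(\lambda/15)^r$. These events are independent for $j$ in one residue class modulo $r$, and some class carries measure at least $|I|/r$.
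\end{proof}

\section{Proof of Proposition \ref{prop:main}: lower bounds}\label{s:lower}

Throughout this section we work on $\T^-$.

\subsection{Case $2<a\le5/2$}

Fix $0<b'<b$, so that $\Phi(b')>b'$. Choose $\delta>0$ such that
\[
\int_\delta^\infty\big(1-\E e^{-b'xB_{\sigma x}}\big)\Lambda(dx)>b',
\]
and put $y=b'/\Lambda(\delta,\infty)\in(0,1)$. Call a vertex large if its degree exceeds $\delta h$. When a large vertex $v$ is first infected, run the process on the star formed by $v$ and its children that are not large. The offspring of $v$ are the large children that receive an arrow while $v$ is infected in this star process. This defines a Galton--Watson process. Let $Z$ be its offspring variable.

Suppose $D_v\sim xh$. As $\lambda h^{3-a}=1$, the number $m$ of large children satisfies $\lambda m\to x\Lambda(\delta,\infty)$ in probability, and the star has $(1+o(1))xh$ leaves. Given $m$ and $X$, the variable $Z$ is binomial with parameters $m$ and $1-e^{-\lambda X}$. Lemma \ref{lem:busy} and Fatou's lemma give
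\[
\liminf\E\big[1-(1-y)^Z\big]\ge\frac1{\Lambda(\delta,\infty)}\int_\delta^\infty\big(1-\E e^{-b'xB_{\sigma x}}\big)\Lambda(dx)>y .
\]
For small $\lambda$ the Galton--Watson process therefore survives with probability at least $y$. Hence $\beta^-\ge y\,q(\delta h,\infty)$ and $\liminf h^{a-2}\beta^-\ge b'$.

\subsection{Case $a>5/2$: large hubs}

For each vertex $v$, call its first $\lfloor D_v/\sqrt\ell\rfloor$ children \emph{reserved}.

\begin{lemma}\label{lem:escape}
Fix $x,x'>x_*$ and $c>0$. There is $r=r(\lambda)$ with the following property. Suppose that $D_v\ge ch$ and that $v$ is infected on a set of times $I$ with $|I|\ge e^{x'\lambda^2h}$. Suppose that $I$ is independent of the subtrees of the reserved children, of their marks, and of the arrows from $v$ into them. Then the number of vertices in these subtrees that are at distance $r$ from $v$, have degree above $xh$, and are reached from $\{v\}\times I$ tends to infinity in probability, uniformly in $D_v$ and $I$.
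\end{lemma}
\begin{proof}
We use $m=\lfloor ch/\sqrt\ell\rfloor$ of the reserved children. Note that $m=\lambda^{-2+o(1)}$ and $q(xh,\infty)=\lambda^{2a-4+o(1)}$.

If $a<3$, take $r=1$. Given $I$, the number in question is binomial with mean
\[
m\,q(xh,\infty)(1-e^{-\lambda|I|})\ge\lambda^{2a-6+o(1)}\min(1,\lambda^{1-x'})\to\infty .
\]

If $a=3$, take $r=2$. Truncating the degrees at $\sqrt m$ and using Chebyshev's inequality, we find w.h.p.\ at least $c'm\log m$ vertices at distance $2$, for some $c'>0$. Moreover $m\log m\cdot q(xh,\infty)\asymp\sqrt\ell\to\infty$.

If $a>3$, take $r=\lceil x''\ell\rceil$ with $x_*<x''<x'$. The offspring law has mean $\nu\geq2$ and satisfies $\E[D\log D]<\infty$. By the Kesten--Stigum theorem \cite{LP}, the generation sizes divided by the powers of $\nu$ converge to a positive limit. So each of the $m$ subtrees has, with probability at least $1/2$, at least $c'\nu^r$ vertices at distance $r$ from $v$. Moreover $m\nu^rq(xh,\infty)=\lambda^{2a-6-x''\log\nu+o(1)}\to\infty$.

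In the last two cases, then, the number of vertices at distance $r$ with degree above $xh$ tends to infinity in probability. Also $|I|(\lambda/15)^r/r\to\infty$. By Lemma \ref{lem:path} each of these vertices is reached w.h.p., and by Markov's inequality at least half of them are.
\end{proof}

\begin{lemma}\label{lem:giant}
For $x>x_*$, we have $s^-_k\to1$ uniformly in $k>xh$.
\end{lemma}
\begin{proof}
Let $x_*<x'<x$. When a vertex of degree above $xh$ is first infected, run the process on the star formed by its unreserved children. By Lemma \ref{lem:star}(i), the vertex is w.h.p.\ infected for total time at least $e^{x'\lambda^2h}$. Take as its offspring the vertices given by Lemma \ref{lem:escape}. Their subtrees and marks have not been used. We obtain a branching process in which each individual has at least two offspring w.h.p., so it survives w.h.p.
\end{proof}

Thus $\liminf h^{a-2}\beta^-\ge\Lambda(x_*,\infty)$. This is the required bound for $a\ne3$.

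\subsection{Case $a=3$}\label{ss:lower3}

We show that $\liminf s^-_k\ge\theta(x)$ when $k\sim xh$. Since $s_k^-$ and $\theta$ are monotone and $\Lambda$ has no atoms, approximation by step functions then gives $\liminf h\beta^-\ge\int\theta\,d\Lambda$.

Fix $\eta>0$ and $R\in\mathbb N$. Starting from the root, follow unreserved children of degree above $\eta h$ down to depth $R$, and give each vertex $v$ found the weight $D_v/h$. By \eqref{eq:Lambda} and the Poisson approximation, this finite weighted tree converges in law to the corresponding part of $\mathcal P_x$. By Skorokhod's theorem we may assume that it converges almost surely. We may also take $\eta$ small and $R$ large. So it suffices to prove that the process survives w.h.p.\ when this tree contains a fixed rooted subtree $H$ with $D_v/h\to\kappa_v>0$ for $v\in H$, and $W(H)>2$. By left-continuity we can lower $\kappa_o$ slightly so that $H$ is generic and still $W(H)>2$.

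The star of $v\in H$ consists of $v$ and its unreserved children outside $H$. Its number of leaves $d_v$ satisfies $\lambda^2d_v\ge(\kappa_v-o(1))\ell$. We run the process on the union of $H$ and these stars, and construct a sequence $(S_k)$ satisfying (L).

Use rounds of duration $t_0=2+\log(4/\eps)$, and measure time from the start of the round. Suppose that the star of $u$ is not low at the start. Consider the event $E_u$ that
\begin{itemize}
\item $u$ has no recovery mark during the round;
\item some infected leaf sends an arrow to $u$ before time $1$;
\item at least $(1-\eps)\lambda d_u$ leaves receive an arrow from $u$ during $[2,t_0]$ and have no later recovery mark in the round.
\end{itemize}
These three events are independent. The first has probability $e^{-t_0}$ and the second has probability at least $c$. The third holds w.h.p., since each leaf qualifies independently with probability at least $(1-\eps/2)\lambda$. Thus $\P(E_u)\ge c\eps$. On $E_u$ the star is full at the end of the round.

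By Lemma \ref{lem:star}(i), the star of the root becomes full w.h.p. We start the first step at that time. Let $S_k$ be the set of vertices whose stars are full at the start of step $k$. For $u\in S_k$, let $\zeta^u$ be the process restricted to the star of $u$, started from the configuration at that time. The processes $\zeta^u$ are independent. The step ends at the end of the first round at which every $\zeta^u$ either is full or has been low at some time during the step. Each round ends the step with conditional probability at least $(c\eps)^{|H|}$. So the step lasts at most $\ell^C$, except with probability $e^{-\ell^2}$.

If $u\in S_k\setminus S_{k+1}$, then $\zeta^u$ has been low. By Lemma \ref{lem:star}(ii) and independence,
\[
\P(S_{k+1}\cap U=\varnothing)\le e^{-\ell^2}+\prod_{u\in U}\lambda^{\kappa_u-o(1)}\qquad(U\subset S_k).
\]
Next, let $w\notin S_k$ be adjacent to $u_0\in S_k$. In the first round, require $E_u$ for all $u\in S_k$, an arrow $u_0\to w$ during $[1,2]$, and the first and third conditions of $E_w$. This has probability $\lambda^{1+o(1)}$ or more, and it gives $S_{k+1}\supset S_k\cup\{w\}$. So (L) holds.

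Take $2<t'<t<W(H)$. By Proposition \ref{prop:dec}, w.h.p.\ $\tau\ge\lambda^{-t}$. In each step before $\tau$, with conditional probability at least $c\eps$, some vertex of $H$ is infected for a unit of time. So w.h.p.\ some $v\in H$ is infected for total time at least $\lambda^{-t'}=e^{t'\lambda^2h}$. The reserved subtrees have not been used. By Lemma \ref{lem:escape}, applied to each of the finitely many $v\in H$, w.h.p.\ a vertex of degree above $3h$ in one of these subtrees is infected. By Lemma \ref{lem:giant}, the process then survives w.h.p.

\section{Extinction estimates on trees}\label{s:ext}

Let $T$ be a tree of bounded degree whose root $v$ has $d$ children. For a child $w$, an \emph{excursion} into $T_w$ is a contact process on $T_w$ started from $w$, together with the arrows that $w$ sends to $v$ while infected. We call these arrows \emph{returns}. A return is \emph{early} if it precedes the first recovery of $w$, and \emph{late} otherwise.

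An \emph{episode} starts with a copy of $v$ infected. While infected, this copy recovers at rate $1$ and launches independent excursions into each $T_w$ at rate $\lambda$. It is reinfected by the early returns of these excursions. Each late return starts a new, independent episode with its own copy of $v$.

Superposing all episodes and excursions gives a particle system in which each particle dies at rate $1$ and gives birth on each neighbouring vertex at rate $\lambda$. A birth is suppressed only if the target is already occupied. The occupied set therefore stochastically dominates the contact process on $T$ started from $v$.

For a vertex $y$ and $u\in T_y$, let $g(y,u)$ be the expected total time for which $u$ is infected, in the process on $T_y$ started from $y$.

\begin{lemma}\label{lem:episode}
\begin{enumerate}
\item[(i)] The total infected time $X_d$ of $v$ in one episode has a law depending only on $d$ and $\lambda$, and $\E X_d\le e^{\lambda^2d}$. If $\lambda^2d\to x<\infty$, then $X_d\to B_x$ in law.
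\item[(ii)] Let $T$ be finite. Let $G$ be either
\[
\frac{e^{\lambda^2d}}{1-z},\quad\text{provided that }z=e^{\lambda^2d}\lambda^2\sum_w\big(g(w,w)-1\big)<1,
\]
or $\exp\big(\lambda^2\sum_w\int_0^\infty t\,\P_{T_w}(w\in\xi^w_t)\,dt\big)$. The sums are over the children of $v$. Then $g(v,v)\le G$, and $g(v,u)\le\lambda G\,g(w,u)$ for $u\in T_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The law of the early returns does not depend on $T_w$. To bound the mean, launch excursions at all times, whether or not $v$ is infected. Let $Y_w$ be the time from the launch of an excursion into $T_w$ to its last early return, with $Y_w=0$ if there is none. An excursion launched at time $s$ \emph{covers} $[s,s+Y_w)$. Then $X_d$ is at most the time of the first uncovered recovery mark.

The covered set consists of the busy periods of an $M/G/\infty$ queue, with some arrival rate $\alpha$ and with load $\varrho=\lambda\sum_w\E Y_w$. A busy period has mean $(e^\varrho-1)/\alpha$ \cite{Tak}. Before the first uncovered mark, the uncovered time has mean $1$ and the number of busy periods has mean $\alpha$. Hence
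\begin{equation}\label{eq:queue}
\E X_d\le\exp\Big(\lambda\sum_w\E Y_w\Big).
\end{equation}
Bounding $Y_w$ by the sum of the early return times gives $\E Y_w\le\lambda\int_0^\infty te^{-t}dt=\lambda$.

While $v$ is infected, excursions with an early return are launched at rate $\lambda^2d/(1+\lambda)$, and the first return comes after an exponential time of rate $1+\lambda$. Excursions with two or more early returns are launched at rate $O(\lambda^3d)\to0$. So the limit is the chain in the proof of Lemma \ref{lem:busy}.

(ii) An episode launches on average $\lambda\E X_d$ excursions into $T_w$. Each is independent of the history before its launch, and has on average $\lambda(g(w,w)-1)$ late returns. So the episodes form a branching process with mean at most $z$. The expected total infected time of all copies of $v$ is thus at most $e^{\lambda^2d}/(1-z)$.

For the second choice of $G$, repeat the construction with all returns declared early. There is then only one episode, and \eqref{eq:queue} holds with $\E Y_w\le\lambda\int t\,\P_{T_w}(w\in\xi^w_t)\,dt$.

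In both cases the expected number of excursions into $T_w$ is at most $\lambda G$, which gives the bound on $g(v,u)$.
\end{proof}

We now apply this to random trees. Given a degree threshold $K\ge3$, put
\[
\bar q=q(K,\infty),\qquad\alpha_i=\E\big[\lambda^2D\,e^{i\lambda^2D};\,D\le K\big]\quad(i=1,2),\qquad
\chi=\begin{cases}0&\text{if }\lambda^2K\le1/10,\\4\alpha_1^2&\text{otherwise.}\end{cases}
\]
Consider an excursion into a copy of $\T^+$ with root $o$, and average over the tree. Let $\cH$ be the event that the excursion infects a vertex of degree above $K$, possibly $o$ itself. Let $\cR$ be the event that it has a late return.

\begin{lemma}\label{lem:prune}
Assume $\alpha_2\le1/4$.
\begin{enumerate}
\item[(i)] Outside $\cH$, the excursion almost surely infects finitely many vertices and dies out.
\item[(ii)] $\P(\cR\setminus\cH)\le2\lambda\alpha_1+\chi\,\P(\cH)/\bar q$.
\item[(iii)] If $\alpha_1\le\lambda/4$, then $\P(\cH,\,D_o\le K)\le\chi+4(\alpha_1/\lambda)(\bar q+\chi)$.
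\end{enumerate}
\end{lemma}
\begin{proof}
Say that a vertex $u$ is \emph{counted} if it becomes infected and no vertex of degree above $K$ was infected earlier. This event does not depend on $D_u$ or on the subtree of $u$. Let $N$ be the number of counted vertices. On $\cH$ exactly one counted vertex has degree above $K$, and outside $\cH$ none has. So
\begin{equation}\label{eq:wald}
\bar q\,\E N=\P(\cH).
\end{equation}
In particular $N<\infty$ almost surely, which proves (i).

Cut the tree at depth $R$. Working from the leaves to the root, define
\[
z_v=e^{\lambda^2D_v}\lambda^2\sum_w(G_w-1),
\]
where the sum is over the non-exceptional children of $v$ in the cut tree. Call $v$ \emph{exceptional} if $D_v>K$ or $z_v>1/2$. Otherwise put $G_v=e^{\lambda^2D_v}/(1-z_v)\le2e^{\lambda^2D_v}$. Removing the exceptional vertices and their descendants gives the \emph{pruned tree}. By Lemma \ref{lem:episode}(ii) and induction, $g(v,v)\le G_v$ in the pruned tree.

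Let $y_j=\E[G_v-1;\,v\text{ not exceptional}]$ for $v$ at depth $j\le R$, and let $y_{R+1}=0$. For non-exceptional $v$ we have $G_v-1\le e^{\lambda^2D_v}(\lambda^2D_v+2z_v)$. Moreover $\E[z_v\mid D_v]=\lambda^2D_ve^{\lambda^2D_v}y_{j+1}$. Hence $y_j\le\alpha_1+2\alpha_2y_{j+1}$, and so $y_j\le2\alpha_1$ for all $j$. Markov's inequality now gives
\begin{equation}\label{eq:chi}
\P(D_v\le K,\ z_v>1/2)\le\chi .
\end{equation}
For the case $\lambda^2K\le1/10$ of \eqref{eq:chi}, note that by induction $z_v\le e^{1/10}/10$ and $G_v\le2$ whenever $D_v\le K$.

(ii) By \eqref{eq:wald} and \eqref{eq:chi}, the probability that some counted vertex $v$ has $D_v\le K$ and $z_v>1/2$ is at most $\chi\P(\cH)/\bar q$. If the excursion infects no exceptional vertex and does not reach depth $R$, it coincides with the excursion into the pruned tree. The latter has on average at most $\lambda y_0\le2\lambda\alpha_1$ late returns. Let $R\to\infty$ and use (i).

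(iii) Let $u\neq o$ be a vertex whose parent is in the pruned tree. By iterating Lemma \ref{lem:episode}(ii), the probability, given the tree, that the pruned process sends an arrow to $u$ is at most
\[
\prod_{v\text{ strict ancestor of }u}2\lambda e^{\lambda^2D_v}\mathbf 1_{\{D_v\le K\}} .
\]
The expected sum of these products over all $u$ at depth $j$ is $(2\alpha_1/\lambda)^j$. The product is independent of the event that $u$ is exceptional, which has probability at most $\bar q+\chi$. On $\cH\cap\{D_o\le K\}$, either the root is exceptional, or the pruned process sends an arrow to an exceptional vertex or to depth $R$. Therefore
\[
\P(\cH,\,D_o\le K)\le\chi+(\bar q+\chi)\sum_{j\ge1}(2\alpha_1/\lambda)^j+(2\alpha_1/\lambda)^R .
\]
Let $R\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}: upper bounds}\label{s:upper}

\subsection{Case $2<a\le5/2$}

Take $K=Mh$ with $M$ fixed. Then $\alpha_1,\alpha_2=O(\lambda^2h^{3-a})=O(\lambda)$ and $\P(\cH)\ge\bar q\ge c\lambda$. Call an excursion \emph{bad} if $\cH\cup\cR$ occurs, and let $\bar s$ be the averaged probability of this. By Lemma \ref{lem:prune},
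\[
\beta\le\beta^+\le\P(\cH),\qquad\bar s=(1+o(1))\P(\cH).
\]

Suppose $D_o=k\le K$. Turn the vertices of degree above $K$ into leaves, and dominate the process by episodes at $o$. If the first episode launches no bad excursion, then $\cH$ does not occur. Given the tree, let $s(w)$ be the probability that an excursion into $T_w$ is bad. Bad and other excursions are launched by independent Poisson processes. Using only the latter gives an infected time stochastically smaller than $X_k$. So $\cH$ has conditional probability at most $1-\E\exp(-\lambda X_k\sum_ws(w))$, where $X_k$ is independent of the tree. Jensen's inequality for the average over the subtrees gives
\[
\P(\cH)\le\bar q+\sum_{k\le K}q(k)\big(1-\E e^{-\lambda k\bar sX_k}\big).
\]
With $y=h^{a-2}\bar s$, and using $\lambda h^{3-a}=1$, this becomes
\[
(1-o(1))\,y\le\Lambda_\lambda(M,\infty)+\int_{(0,M]}\big(1-\E e^{-yxX_{xh}}\big)\Lambda_\lambda(dx).
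\]
The integrand is at most $\min(1,e^Myx)$. Also $\int_{(0,\delta]}x\,\Lambda_\lambda(dx)\le C\delta^{3-a}$ and $\Lambda_\lambda(\delta,\infty)\le C\delta^{2-a}$ for all $\delta>0$. So the right-hand side is $O(1+y^{a-2})$, and $y$ stays bounded. These estimates and Lemma \ref{lem:episode}(i) allow us to pass to the limit. Every limit point of $y$ satisfies $y\le\Lambda(M,\infty)+\Phi(y)$. As $M\to\infty$, the largest solution of this inequality tends to $b$. Hence $\limsup h^{a-2}\beta\le b$.

\subsection{Case $5/2<a<3$}

For later use we also allow $a=3$ in the following estimates. Take $K=xh$ with $0<x<2a-5$. Then $\bar q=\lambda^{2a-4+o(1)}$ and
\[
\alpha_i\le\lambda^2e^{i\lambda^2K}\E[D;D\le K]=\lambda^{2a-4-ix+o(1)} .
\]
As $x<2a-5\le a-2$, we have $\alpha_2\to0$ and $\alpha_1/\lambda\to0$. Also $\chi/\bar q\le\lambda^{2a-4-2x+o(1)}$, and $2a-4-2x>2a-5-x$ because $x<1$. Lemma \ref{lem:prune} gives
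\begin{equation}\label{eq:small}
\P(\cH,\,D_o\le K)\le\lambda^{2a-5-x+o(1)}\,\bar q,\qquad\P(\cR\setminus\cH)\le\lambda^{2a-3-x+o(1)} .
\end{equation}
Thus $\beta\le\P(\cH)\le(1+o(1))q(xh,\infty)$. For $a<3$, let $x\uparrow2a-5$ to obtain $\limsup h^{a-2}\beta\le\Lambda(x_*,\infty)$.

\subsection{Case $a>3$}

Take $K=\lambda^{-2}/10$. Then $\alpha_1,\alpha_2=O(\lambda^2)$ and $\chi=0$, so Lemma \ref{lem:prune}(iii) gives $\P(\cH,D_o\le K)\le C\lambda^{2a-3}$. Fix $0<x<x_*$ and let $k=\lfloor xh\rfloor$. By monotonicity,
\[
\beta\le C\lambda^{2a-3}+C\lambda^{2a-4}s_k+q(k,\infty).
\]
It suffices to show that $s_k\le\lambda^c$ for small $\lambda$. The first two terms are then $o(h^{2-a})$, and we can let $x\uparrow x_*$.

Work on $\T$ with $D_o=k$. Choose $x<x'<x_*$, and put $r=\lceil x'\ell\rceil$ and $\Delta=\lambda^{-2}/\ell$. The expected number of vertices at depth $j\ge1$ is $k\nu^{j-1}$. So the probability that some vertex at depth between $1$ and $r$ has degree above $\Delta$ is at most
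\[
kr\nu^rq(\Delta,\infty)=\lambda^{2a-6-x'\log\nu+o(1)},
\]
and $2a-6-x'\log\nu>0$.

Suppose there is no such vertex, and cut the tree at depth $r-1$. For $w\ne o$, the adjacency matrix $A$ of $T_w$ has norm at most $2\sqrt\Delta$. Comparison with branching random walk gives
\[
\P_{T_w}(w\in\xi^w_t)\le e^{-t}(e^{\lambda tA})_{ww}\le e^{-(1-2/\sqrt\ell)t}.
\]
The second choice of $G$ in Lemma \ref{lem:episode}(ii) is therefore at most $e^{(x+o(1))\ell^2}$ at the root, and at most $2$ at every other vertex. Hence a given vertex at depth $r$ is reached with probability at most $(2\lambda)^re^{(x+o(1))\ell^2}$. Summing and averaging, we bound the probability of reaching depth $r$ on such a tree by
\[
k\nu^r(2\lambda)^re^{(x+o(1))\ell^2}=e^{-(x'-x+o(1))\ell^2}.
\]
This proves $s_k\le\lambda^c$.

\subsection{Case $a=3$}

By \eqref{eq:small}, roots of degree at most $h/2$ contribute $o(1/h)$ to $\beta^+$. We will show that, for $k\sim xh$ and $0<\eta<1/4$,
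\begin{equation}\label{eq:up3}
\limsup s^+_k\le\theta(x+4\eta).
\end{equation}
Since $s_k^+$ and $\theta$ are monotone and $\Lambda$ has no atoms, this gives $\limsup h\beta^+\le\int\theta\,d\Lambda$, and completes the proof of \eqref{eq:goal}.

Work on $\T^+$ with $D_o=k$, and fix $R\in\mathbb N$. Let $H$ be the tree obtained from the root by following children of degree above $\eta h$ down to depth $R$. Let $H^*$ be $H$ together with all children of its vertices. The star of $u\in H$ consists of $u$ and its children outside $H$. Put $t=\lambda^{-2+2\eta}$, and let $E$ be the event that the process restricted to $H^*$ dies out by time $t$.

\medskip\noindent\textbf{1) The probability of $E$.} We claim that $\liminf\P(E)\ge1-\theta(x+4\eta)$. As in Section \ref{ss:lower3}, we may assume that $H$, with weights $D_v/h$, converges almost surely to the corresponding part of $\mathcal P_x$, with weights $\kappa_v$. With probability at least $1-\theta(x+4\eta)$, the limiting network has $W\le2$ when its root is given weight $x+4\eta$. Fix such a limit, and choose a generic root weight in $[x,x+\eta]$. Then $W\le2-3\eta$.

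Let $S_j$ be the set of $u\in H$ whose star contains an infected vertex at time $j\ell^2$. We verify (U). For $w\notin S_j$ to belong to $S_{j+1}$, there must be an arrow during this time block on each edge of a path in $H$ from $S_j$ to $w$. This has probability at most $C(\lambda\ell^2)^{\bar L(S_j,w)}$.

For the second condition, w.h.p.\ there is no arrow on any edge of $H$ during the block, and $u$ has a recovery mark in the middle third of the block. Let $s$ be the first such mark, and pretend that $u$ is infected until time $s$. Call a leaf of its star dangerous if it is infected at time $s$ and then either sends an arrow to $u$ before recovering or fails to recover by the end of the block. Given $s$, the leaves are dangerous independently, each with probability at most $(\lambda+e^{-\ell^2/3})^2$. If none is dangerous, then $S_{j+1}\subset S_j\setminus\{u\}$. This has probability at least
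\[
(1-o(1))\big(1-(1+o(1))\lambda^2\big)^{D_u}\ge\lambda^{\kappa_u+o(1)} .
\]
So (U) holds. By Proposition \ref{prop:dec}, w.h.p.\ the process on $H^*$ dies out by time $\ell^2\lambda^{-2+5\eta/2}\le t$. This proves the claim.

\medskip\noindent\textbf{2) Reaching depth $R$.} Each time the process on $H^*$ infects a new vertex of $H$, the degree of that vertex exceeds $3h$ with conditional probability $q(3h,\infty)/q(\eta h,\infty)\ge c_\eta>0$. In that case, by Lemma \ref{lem:star}(i), the vertex and its children w.h.p.\ keep the infection for longer than $t$. So the probability that $E$ occurs and this process infects a vertex of $H$ at depth $R$ is at most $(1-c_\eta)^R+o(1)$.

\medskip\noindent\textbf{3) Leaving $H^*$.} Condition on $H$ and its degrees. Let $v\in H$ have depth less than $R$, and let $w\notin H$ be a child of $v$. Then $T_w$ is a copy of $\T^+$ conditioned on $D_w\le K=\eta h$. An arrow $v\to w$ at time $s$ defines an excursion in the graphical construction, namely the process in $T_w$ started from $(w,s)$. Call the arrow bad if $\cH\cup\cR$ occurs for this excursion. By \eqref{eq:small}, this has probability at most $\lambda^{3-\eta+o(1)}$. The expected number of bad arrows up to time $t$ is therefore at most
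\[
\lambda t\sum_{v\in H}D_v\cdot\lambda^{3-\eta+o(1)}=\lambda^{\eta+o(1)}\to0 .
\]

Suppose that $E$ occurs, that the process on $H^*$ infects no vertex of $H$ at depth $R$, and that there is no bad arrow up to time $t$. Follow any infection path from $(o,0)$. When it leaves $H$ through an arrow $v\to w$ and later comes back, the return is early. So that part of the path can be replaced by a stay at $w$. By induction along the path, each of its visits to $H$ is also an infection of the process on $H^*$. In particular, these visits occur by time $t$ and at depth less than $R$. Outside $H$, the infection is thus contained in finitely many excursions, and each dies out by Lemma \ref{lem:prune}(i). So the whole process dies out.

Combining the three parts, $\limsup s^+_k\le\theta(x+4\eta)+(1-c_\eta)^R$. Letting $R\to\infty$ proves \eqref{eq:up3}.

\section{Appendix: Proof of Proposition \ref{prop:dec}}

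We consider contact processes on the network $\cN$ with recovery rates $\delta_u$ and symmetric edge rates $r_e$. We construct them from recovery marks and \emph{edge marks}: at an edge mark, if one endpoint is infected, both become infected. We prove Proposition \ref{prop:dec} by induction on the number of vertices, together with the following statement.

\begin{lemma}\label{lem:cp}
Let $\cN$ be generic, $\delta_u=\lambda^{\kappa_u+o(1)}$ and $r_e=\lambda^{L_e+o(1)}$. Then the extinction time of the contact process started from $\{o\}$ is $\lambda^{-W+o(1)}$ in probability.
\end{lemma}

Together with left-continuity, this also shows that $W$ does not depend on the order chosen for simultaneous operations. We need one preliminary estimate, in which constants depend only on the number of vertices. We omit braces around single vertices.

Suppose all rates are at most $1$. Let $\psi(S)$ be the probability that the process started from $S$ is alive at an independent exponential time of rate $\varrho\le1$. By additivity, $\psi(S)=\P(S\cap Z\ne\varnothing)$ for a random set $Z$. So $\psi$ is increasing, and
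\begin{equation}\label{eq:sub}
\psi(S')-\psi(S)\le\sum_{w\in S'\setminus S}[\psi(S\cup w)-\psi(S)].
\end{equation}
Let $r(S,w)$ be the total rate of the edges between $S$ and $w$. For $S\ne\varnothing$, the backward equation reads
\begin{equation}\label{eq:flux}
f(S):=\sum_{u\in S}\delta_u[\psi(S)-\psi(S\setminus u)]=\sum_{w\notin S}r(S,w)[\psi(S\cup w)-\psi(S)]+\varrho[1-\psi(S)] .
\end{equation}

\begin{lemma}\label{lem:flux}
Let $S=S^0\ne\varnothing,S^1,\dots,S^m$ be obtained by successive infections only, or by successive recoveries only, with transition rates $\vartheta_1,\dots,\vartheta_m$. Then
\[
\vartheta_1\cdots\vartheta_m\,|\psi(S^m)-\psi(S)|\le Cf(S).
\]
\end{lemma}
\begin{proof}
If $S'\neq\varnothing$ contains $S$ or is contained in $S$, then
\[
f(S')\le f(S)+C|\psi(S')-\psi(S)| .
\]
This follows from the monotonicity of $\psi$, using the first expression in \eqref{eq:flux} when $S'\supset S$ and the second when $S'\subset S$. Put $\Delta_i=|\psi(S^i)-\psi(S)|$. By \eqref{eq:flux},
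\[
\vartheta_i(\Delta_i-\Delta_{i-1})\le f(S^{i-1})\le f(S)+C\Delta_{i-1}.
\]
Multiply by $\vartheta_1\cdots\vartheta_{i-1}$ and use induction on $i$. All the rates are bounded.
\end{proof}

\medskip\noindent\textbf{1) Lemma \ref{lem:cp} for $\cN$ implies Proposition \ref{prop:dec} for $\cN$.} Choose $M=\lambda^{-o(1)}\ge1$ to bound all the error factors in (U) or (L). Put $N=C_0M^2$, with $C_0$ a large constant, and $\varrho_0=\lambda^t$. We may assume $\varrho_0\le1/2$. Given the past, with $S_k=S\ne\varnothing$, let
\[
J=\varrho_0[1-\psi(S)]+(1-\varrho_0)\,\E[\psi(S_{k+1})-\psi(S)] .
\]
The bounded process $Q_k=(1-\varrho_0)^{k\wedge\tau}[1-\psi(S_{k\wedge\tau})]$ has conditional increment $-(1-\varrho_0)^kJ$ before time $\tau$, and it converges to $(1-\varrho_0)^\tau$.

Under (U), define $\psi$ with $\delta_u=\lambda^{\kappa_u}/N$, $r_e=\lambda^{L_e}$ and $\varrho=\varrho_0$. By \eqref{eq:sub} and monotonicity,
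\[
\E[\psi(S_{k+1})-\psi(S)]\le M\sum_{w\notin S}\lambda^{\bar L(S,w)}[\psi(S\cup w)-\psi(S)]-\frac1M\max_{u\in S}\lambda^{\kappa_u}[\psi(S)-\psi(S\setminus u)] .
\]
Apply Lemma \ref{lem:flux} to the successive infections along a shortest path from $S$ to $w$. It shows that the first term is at most $CMf(S)$. The subtracted term is at least $cNf(S)/M$. Also $\varrho_0[1-\psi(S)]\le f(S)$. So $J\le0$ if $C_0$ is large, and $Q$ is a submartingale. Thus $\E(1-\varrho_0)^\tau\ge1-\psi(\{o\})$. For $t>W$ this tends to $1$ by Lemma \ref{lem:cp}, and so $\tau\le1/\varrho_0$ w.h.p.

Under (L), define $\psi$ with $\delta_u=\lambda^{\kappa_u}$, $r_e=\lambda^{L_e}/N$ and $\varrho=\varrho_0/N$. By monotonicity,
\[
\E[\psi(S_{k+1})-\psi(S)]\ge\frac1M\max_{w\notin S}\lambda^{L(S,w)}[\psi(S\cup w)-\psi(S)]-M\sum_{U\subset S}\Big(\prod_{u\in U}\delta_u\Big)[\psi(S)-\psi(S\setminus U)] ,
\]
where an empty maximum is $0$. By Lemma \ref{lem:flux}, the subtracted term is at most $CMf(S)$. By \eqref{eq:flux}, half the first term plus $\varrho_0[1-\psi(S)]$ is at least $cNf(S)/M$. So $J\ge0$ if $C_0$ is large, and $Q$ is a supermartingale. Thus $\E(1-\varrho_0)^\tau\le1-\psi(\{o\})$. For $t<W$ this tends to $0$ by Lemma \ref{lem:cp}, and so $\tau\ge1/\varrho_0$ w.h.p.

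\medskip\noindent\textbf{2) Proposition \ref{prop:dec} for smaller networks implies Lemma \ref{lem:cp} for $\cN$.} Let $s$ be the smallest of all weights and lengths. If $\kappa_o=s$, then $W=s$, and by genericity every length exceeds $s$. The root then w.h.p.\ recovers before transmitting, at a time $\lambda^{-s+o(1)}$. This includes the case of a single vertex.

Otherwise $\kappa_o>s$. The first operation takes place at time $s$, and contracts an edge or deletes a vertex. Denote this edge or vertex by $*$. The result is a generic network $\cN'$ with one vertex fewer and with $W(\cN')=W-s>0$.

Observe the contact process just after the successive marks of $*$. If $*$ is a vertex, it is healthy at these times. If $*$ is an edge, its endpoints are in the same state. In both cases the observed states $S_k$ are vertex sets of $\cN'$. If $*$ is an edge at the root, we may start with both endpoints infected. This is justified by monotonicity and by the fact that, as $\kappa_o>s$, the first mark of $*$ w.h.p.\ precedes the first recovery at $o$.

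Give each Poisson process of marks other than that of $*$ a \emph{cost}, equal to its weight or length minus $s$. The rate of $*$ and the total rate of all marks are both $\lambda^{s+o(1)}$. So between two consecutive marks of $*$:
\begin{itemize}
\item[(a)] the probability that each of a prescribed set of these processes has a mark is at most $\lambda^{\text{total cost}-o(1)}$;
\item[(b)] the probability that the marks form exactly a prescribed finite sequence is $\lambda^{\text{total cost}+o(1)}$.
\end{itemize}
We check that $(S_k)$ satisfies both (U) and (L) for $\cN'$.

For $w$ to become infected, there must be a mark on every edge other than $*$ of some self-avoiding path of $\cN$ from the infected set to $w$. By the decimation rules, the total cost of such a path is at least the distance $\bar L(S_k,w)$ in $\cN'$. For a set $U\subset S_k$ to become healthy, there must be a recovery mark at every vertex of $\cN$ that belongs to an element of $U$. This means both endpoints in the case of a contracted edge. The total cost is the sum of the weights of $U$ in $\cN'$. So (a) gives the two upper bounds.

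For the lower bounds we use (b). To remove $u$, prescribe its recovery mark, or the two recovery marks if $u$ is a contracted edge. To add $w$, take a shortest edge of $\cN'$ from $S_k$ to $w$. It comes either from one edge of $\cN$ or from two edges meeting at the deleted vertex. Prescribe the marks of these edges, in order.

By Proposition \ref{prop:dec} for $\cN'$, the sequence $(S_k)$ dies out after $\lambda^{-(W-s)+o(1)}$ steps, in probability. The marks of $*$ form a Poisson process of rate $\lambda^{s+o(1)}$. By the law of large numbers, the extinction time is $\lambda^{-W+o(1)}$ in probability. This completes the induction. \qed

\end{document}
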